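# Shape fluctuations and a discrete Wronskian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Johansson's theorem that last-passage times with geometric weights have Tracy–Widom GUE fluctuations. The exact distribution is read off from a discrete Wronskian, which gives a martingale when the weights are revealed one at a time. The asymptotics reduce to a local limit theorem for two binomial laws, one of which has a negative success probability.

**Mathematics Subject Classification.** 60K35, 60F05, 60B20.

**Keywords.** Last-passage percolation, Tracy–Widom distribution, discrete Wronskian, local limit theorem.

## 1. Introduction and results

A planar growth process of linear size $N$ is expected, in great generality, to fluctuate on the scale $N^{1/3}$. Following the work [BDJ] on increasing subsequences, Johansson [Jo1] proved this for the corner growth model with geometric weights and identified the limit law. The purpose of this paper is to prove his limit theorem directly from the definition of the model.

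Fix $0<q<1$ and put $p=1-q$. Let the weights $w(i,j)$, $i,j\ge1$, be independent, with $\mathbb P[w(i,j)=k]=pq^k$ for $k\ge0$. The last-passage time $G(M,N)$ is the largest total weight of an up/right lattice path from $(1,1)$ to $(M,N)$. Equivalently,
$$
G(i,j)=\max\{G(i-1,j),G(i,j-1)\}+w(i,j),\qquad G(0,j)=G(i,0)=0. \tag{1.1}
$$

To describe the limit we need the Airy function and the Airy kernel,
$$
\operatorname{Ai}(\xi)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{(1+i\tau)^3/3-\xi(1+i\tau)}\,d\tau, \tag{1.2}
$$
$$
A(\xi,\eta)=\frac{\operatorname{Ai}(\xi)\operatorname{Ai}'(\eta)-\operatorname{Ai}'(\xi)\operatorname{Ai}(\eta)}{\xi-\eta}
=\int_0^\infty \operatorname{Ai}(\xi+u)\operatorname{Ai}(\eta+u)\,du. \tag{1.3}
$$
The second equality in (1.3) follows by differentiating the numerator along $(\xi+u,\eta+u)$ and using $\operatorname{Ai}''(\xi)=\xi\operatorname{Ai}(\xi)$. The Tracy–Widom GUE distribution function [TW] is
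$$
F(s)=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\int_{[s,\infty)^k}\det\big(A(\xi_i,\xi_j)\big)_{i,j=1}^k\,d^k\xi. \tag{1.4}
$$

**Theorem 1.1.** *Let $q\in(0,1)$ and $\gamma>0$, and set*
$$
\omega=\frac{(1+\sqrt{q\gamma})^2}{1-q}-1,\qquad
\sigma=\frac{q^{1/6}\gamma^{-1/6}}{1-q}(\sqrt\gamma+\sqrt q)^{2/3}(1+\sqrt{q\gamma})^{2/3}.
$$
*Then, for every $s\in\mathbb R$,*
$$
\lim_{N\to\infty}\mathbb P\left[\frac{G(\lfloor\gamma N\rfloor,N)-\omega N}{\sigma N^{1/3}}\le s\right]=F(s).
$$

This is Theorem 1.2 of [Jo1], where it is stated for $\gamma\ge1$. The large deviation results of that paper are not discussed here.

The proof starts from an exact formula. Given $M,N\ge1$, let a tilde denote the interchange of $M$ and $N$, and put
$$
\beta=\sqrt{qN/M},\qquad \tilde\beta=\sqrt{qM/N},\qquad \alpha=\frac p{1+\tilde\beta}.
$$
Writing $[z^n]$ for the coefficient of $z^n$, define for integers $x\ge0$
$$
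J(x)=\alpha\,[z^{N-1}]\,(1-\alpha+\alpha z)^{x+N-1}(1+\beta-\beta z)^M. \tag{1.5}
$$

**Proposition 1.2.** *For all integers $M,N\ge1$ and $t\ge0$,*
$$
\mathbb P[G(M,N)\le t]=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\sum_{x_1,\dots,x_k>t}\det\big(K(x_i,x_j)\big)_{i,j=1}^k, \tag{1.6}
$$
*where*
$$
K(x,y)=\sum_{m=0}^\infty J(x+m)\tilde J(y+m). \tag{1.7}
$$

We prove the proposition in section 2. Comparing (1.6) and (1.7) with (1.4) and (1.3) shows that what remains is the convergence of $J$ to the Airy function. Section 3 deduces the theorem from this convergence, and section 4 establishes it. Apart from (1.3), we use only linear algebra (including Hadamard's inequality), Cauchy's formula and dominated convergence.

**Remark 1.3.** The proof in [Jo1] goes through the Robinson–Schensted–Knuth correspondence, Schur polynomials and the Meixner ensemble. Later proofs obtain the kernel from the Schur measure or from a Toeplitz determinant identity, see [Ok], [BO], [Jo2]. Up to normalization, Proposition 1.2 is the known formula from these papers.

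The closest earlier work is [Jo3], see also [Se] and [JR]. It avoids tableaux by proving a determinantal transition formula, of the type found in [Sc], [Wa] and [DW], for the chain $(G(i,1),\dots,G(i,N))_{i\ge0}$. That argument has four stages: an induction on $N$ for the one-step formula, a convolution identity for determinants, a summation over final states, and a biorthogonalization by contour integrals. Lemma 2.1 below is a backward form of the transition formula. Its proof is a column operation followed by a telescoping sum, and it replaces the first three stages. The fourth reduces to a second telescoping sum.

For the asymptotics we need only one single integral. The inequality $1+u\le e^u$ gives a Gaussian bound along its entire contour. Hence the contour is never split, and no separate tail estimate is needed.

**Remark 1.4.** Several ingredients are borrowed. Checking a determinant against the backward equation is the strategy of [NQR]. The functions $h_d,u_d$ in section 2.2 are a version of the biorthogonal system for step initial data, see [BFPS], [MQR], [MR]. Recovering a kernel from its increments along the diagonal goes back to [TW]. Circles passing at distance of order $N^{-1/3}$ from the critical point are used in [Jo1] and [Jo2]. For $0\le a\le1$, inequality (4.4) is the classical estimate in the local limit theorem for Bernoulli sums, and Airy local limits for signed sequences are studied in [RS]. What we have not found elsewhere is the martingale proof of Lemma 2.1 and the use of (4.4) with $a<0$ in this problem.

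## 2. The discrete Wronskian

### 2.1 One step of the growth

All functions on $\mathbb Z$ in this section grow at most polynomially, so all expectations are finite. Define the commuting operators
$$
\nabla f(x)=f(x)-f(x-1),\qquad Tf(x)=\sum_{k\ge0}pq^kf(x+k).
$$
By telescoping, $T$ is invertible, with
$$
T^{-1}g(x)=\frac{g(x)-q\,g(x+1)}{p}. \tag{2.1}
$$
For $f:\mathbb Z\to\mathbb R^N$, viewed as a column vector, and $x\in\mathbb Z^N$, set
$$
W_f(x)=\det\big[\nabla^{N-1}f(x_1),\ \nabla^{N-2}f(x_2),\ \dots,\ f(x_N)\big].
$$
We write $a\vee b=\max\{a,b\}$.

**Lemma 2.1.** *Let $0\le x_1\le\dots\le x_N$ be integers and let $w_1,\dots,w_N$ be independent copies of $w(1,1)$. Put $y_0=0$ and $y_j=(y_{j-1}\vee x_j)+w_j$. Then*
$$
\mathbb E\,W_f(y_1,\dots,y_N)=W_{Tf}(x).
$$

*Proof.* Let $f_j=\nabla^{N-j}f$ and $g_j=Tf_j$. For $0\le k\le N$ and $z\in\mathbb Z$, form the block of $N-k$ columns
$$
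R_k(z)=\big[g_{k+1}(z\vee x_{k+1}),\dots,g_N(z\vee x_N)\big],
$$
and let
$$
X_k=\det\big[f_1(y_1),\dots,f_k(y_k),R_k(y_k)\big].
$$
Then $X_0=W_{Tf}(x)$ and $X_N=W_f(y)$, so it is enough to show that $(X_k)$ is a martingale.

Fix $k\ge1$ and condition on $w_1,\dots,w_{k-1}$. Let $D[\,\cdot\,]$ be the determinant whose columns are $f_1(y_1),\dots,f_{k-1}(y_{k-1})$ followed by those in the bracket. We claim that
$$
D\big[g_k(z+1),R_k(z+1)\big]=D\big[g_k(z+1),R_k(z)\big]. \tag{2.2}
$$
The two matrices can differ only in the columns $j>k$ with $x_j\le z$. Since $x$ is ordered, these are the columns $k<j\le\ell$ for some $\ell\ge k$. On the left, subtract from column $j$ its left neighbour, for $j=\ell,\ell-1,\dots,k+1$ in this order. As $g_{j-1}=\nabla g_j$, column $j$ becomes
$$
g_j(z+1)-g_{j-1}(z+1)=g_j(z).
$$
This proves (2.2).

Now put $H(z)=D[g_k(z),R_k(z)]$. By (2.1) and (2.2),
$$
D[f_k(z),R_k(z)]=\frac{H(z)-qH(z+1)}p=T^{-1}H(z).
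$$
Thus $X_k=(T^{-1}H)(y_k)$. Averaging over $w_k$ applies $T$, and we get
$$
\mathbb E[X_k\mid w_1,\dots,w_{k-1}]=H(y_{k-1}\vee x_k)=X_{k-1},
$$
where the last equality holds because $x_j\ge x_k$ for $j>k$. ∎

By (1.1), the map $x\mapsto y$ in the lemma is one step of the chain $(G(i,1),\dots,G(i,N))_{i\ge0}$, which starts at $0$ and has ordered coordinates. Applying the lemma $M$ times gives
$$
\mathbb E\,W_f\big(G(M,1),\dots,G(M,N)\big)=W_{T^Mf}(0,\dots,0). \tag{2.3}
$$

### 2.2 The distribution function

We now prove Proposition 1.2 by choosing $f$ so that $W_f$ is an indicator function. Let
$$
e_d(x)=\frac{x(x+1)\cdots(x+d-1)}{d!},\qquad h_d=T^{-M}e_d,\qquad d\ge0,
$$
with $e_0=1$, and let $e_d=h_d=0$ for $d<0$. Then $\nabla e_d=e_{d-1}$, $\nabla h_d=h_{d-1}$ and $h_0=1$. Take
$$
f(x)=\mathbf 1_{\{x\le t\}}\,\big(h_{N-1}(x),\dots,h_0(x)\big)^{\mathsf T},
$$
and suppose that $x_1\le\dots\le x_N$. If $x_N>t$, the last column of $W_f(x)$ vanishes. If $x_N\le t$, only values of $f$ at points $\le t$ occur. The matrix is then $(h_{j-i}(x_j))_{i,j}$, which is triangular with unit diagonal. Hence $W_f(x)=\mathbf 1_{\{x_N\le t\}}$, and the left side of (2.3) equals $\mathbb P[G(M,N)\le t]$.

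To evaluate the right side, let $u_0$ be the probability function of a sum of $M$ weights, and let $u_d$ be its successive differences:
$$
u_0(y)=p^Mq^y\binom{y+M-1}{M-1}\mathbf 1_{\{y\ge0\}},\qquad u_{d+1}(y)=u_d(y)-u_d(y+1).
$$
These functions decay exponentially, and $\nabla^cT^Mg(0)=\sum_yu_c(y)g(y)$ for every $g$. Since $\nabla^cT^Mh_d(0)=e_{d-c}(0)=\delta_{cd}$, formula (2.3) becomes
$$
\mathbb P[G(M,N)\le t]=\det\Big(\delta_{cd}-\sum_{y>t}u_c(y)h_d(y)\Big)_{c,d=0}^{N-1}. \tag{2.4}
$$
Cut off the sum at a finite value of $y$, use $\det(I-UV)=\det(I-VU)$, and expand in principal minors. Removing the cutoff, we obtain (1.6) with $K$ replaced by
$$
K_0(x,y)=\sum_{d=0}^{N-1}h_d(x)u_d(y).
$$
The removal is justified because minors of order $k>N$ vanish and the remaining sums converge absolutely.

It remains to identify $K_0$. The recursions for $h_d$ and $u_d$ give
$$
h_d(x)u_d(y)-h_d(x+1)u_d(y+1)=h_d(x+1)u_{d+1}(y)-h_{d-1}(x+1)u_d(y).
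$$
Summing over $0\le d<N$ yields $K_0(x,y)-K_0(x+1,y+1)=h_{N-1}(x+1)u_N(y)$. Since $K_0(x+m,y+m)\to0$ as $m\to\infty$,
$$
K_0(x,y)=\sum_{m=0}^\infty h_{N-1}(x+m+1)\,u_N(y+m). \tag{2.5}
$$

Both factors are coefficients of polynomials. For $x,y\ge0$ we have
$$
e_{N-1}(x+1)=[\zeta^{N-1}](1+\zeta)^{x+N-1},\qquad u_0(y)=p^Mq^y[\zeta^{M-1}](1+\zeta)^{y+M-1}.
$$
Inside the coefficient, each application of $T^{-1}$ contributes a factor $1-q\zeta/p$, and each step $u_d\mapsto u_{d+1}$ contributes $p(1-q\zeta/p)$. Therefore
$$
h_{N-1}(x+1)=B(x):=[\zeta^{N-1}](1+\zeta)^{x+N-1}(1-q\zeta/p)^M,\qquad u_N(y)=p^{M+N}q^y\tilde B(y).
$$
From $\beta\tilde\beta=q$ we get
$$
1-\alpha=\frac{\tilde\beta(1+\beta)}{1+\tilde\beta},\qquad (1-\alpha)(1-\tilde\alpha)=q. \tag{2.6}
$$
The substitution $\zeta=\alpha z/(1-\alpha)$ turns $1+\zeta$ into $(1-\alpha+\alpha z)/(1-\alpha)$ and $1-q\zeta/p$ into $(1+\beta-\beta z)/(1+\beta)$. It follows that
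$$
J(x)=\alpha^N(1+\beta)^M(1-\alpha)^xB(x).
$$
Using $\alpha(1+\tilde\beta)=\tilde\alpha(1+\beta)=p$ and (2.6), we find
$$
J(x)\tilde J(y)=(1-\alpha)^{x-y}\,h_{N-1}(x+1)u_N(y).
$$
By (2.5), $K(x,y)=(1-\alpha)^{x-y}K_0(x,y)$. This conjugation does not change the determinants in (1.6), so Proposition 1.2 is proved. ∎

## 3. The limit of the Fredholm determinant

Introduce the centering and the scale
$$
\mu=\frac{q(M+N)+2\sqrt{qMN}}p,\qquad
\rho=\frac{(qMN)^{1/6}(1+\beta)^{2/3}(1+\tilde\beta)^{2/3}}p.
$$

**Lemma 3.1.** *Let $M,N\to\infty$ with $M/N\to\gamma\in(0,\infty)$. For an integer $x\ge0$ write $\xi_x=(x-\mu)/\rho$.*

(i) *If $x=x(N)$ and $\xi_x\to\xi\in\mathbb R$, then $\rho J(x)\to\operatorname{Ai}(\xi)$.*

(ii) *Given $s_0\in\mathbb R$, there is a constant $C$ such that, for all large $N$, we have $|\rho J(x)|\le Ce^{-\xi_x/2}$ whenever $\xi_x\ge s_0$.*

The proof is given in section 4. Both $\mu$ and $\rho$ are symmetric in $M$ and $N$, so the lemma applies to $\tilde J$ as well.

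*Proof of Theorem 1.1.* Take $M=\lfloor\gamma N\rfloor$ and $t=\lfloor\omega N+s\sigma N^{1/3}\rfloor$. Then $\mu=\omega N+O(1)$ and $\rho/(\sigma N^{1/3})\to1$, so $(t-\mu)/\rho\to s$. For $\xi,\eta>0$ put $x=t+\lceil\rho\xi\rceil$, $y=t+\lceil\rho\eta\rceil$ and
$$
\mathcal K_N(\xi,\eta)=\rho K(x,y)=\int_0^\infty\rho J(x+\lfloor\rho u\rfloor)\,\rho\tilde J(y+\lfloor\rho u\rfloor)\,du.
$$
By Lemma 3.1(ii) with $s_0=s-1$, the integrand is bounded by $Ce^{-(\xi+\eta)/2-u}$ for large $N$. Hence, by Lemma 3.1(i), dominated convergence and (1.3),
$$
\mathcal K_N(\xi,\eta)\to A(s+\xi,s+\eta),\qquad |\mathcal K_N(\xi,\eta)|\le Ce^{-(\xi+\eta)/2}. \tag{3.1}
$$
Formula (1.6) can be written
$$
\mathbb P[G(M,N)\le t]=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\int_{(0,\infty)^k}\det\big(\mathcal K_N(\xi_i,\xi_j)\big)_{i,j=1}^k\,d^k\xi.
$$
By (3.1) and Hadamard's inequality, the determinant is at most $C^kk^{k/2}e^{-\xi_1-\dots-\xi_k}$ in absolute value. Since $\sum_kC^kk^{k/2}/k!<\infty$, dominated convergence shows that the series tends to (1.4). ∎

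## 4. Asymptotics for the coefficients

In this section we prove Lemma 3.1. Formally, $J(x)/\alpha$ is the probability that $\mathrm{Bin}(x+N-1,\alpha)+\mathrm{Bin}(M,-\beta)$ equals $N-1$. Near $x=\mu$ the two variances cancel, so the third cumulant determines the local limit.

The parameters $\alpha$ and $\beta$ have limits in $(0,1)$ and $(0,\infty)$, respectively. Therefore, for $a\in\{\alpha,-\beta\}$, the function
$$
\kappa_a(v)=\log(1-a+ae^v)=av+a(1-a)\frac{v^2}2+a(1-a)(1-2a)\frac{v^3}6+\cdots
$$
is analytic and uniformly bounded in a disc about $0$ that does not depend on $N$. Put
$$
L=\mu+N=\frac{N(1+\tilde\beta)^2}p,\qquad \lambda=\alpha\rho,\qquad \Lambda(v)=L\kappa_\alpha(v)+M\kappa_{-\beta}(v)-Nv.
$$
Note that $\lambda$ and $\rho$ are both of order $N^{1/3}$. We have $L\alpha=N(1+\tilde\beta)$, $M\beta=N\tilde\beta=\sqrt{qMN}$ and $\alpha+\beta=(1+\beta)/(1+\tilde\beta)$. Together with (2.6) these give
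$$
\begin{aligned}
\Lambda'(0)&=L\alpha-M\beta-N=0,\\
\Lambda''(0)&=L\alpha(1-\alpha)-M\beta(1+\beta)=0,\\
\Lambda'''(0)&=-2M\beta(1+\beta)(\alpha+\beta)=-2\lambda^3.
\end{aligned}
$$
Consequently, for small $|v|$,
$$
\Lambda(v)=-\tfrac13\lambda^3v^3+O(N|v|^4),\qquad \Lambda''(v)=-2\lambda^3v+O(N|v|^2). \tag{4.1}
$$

Consider the entire function
$$
\Phi_x(v)=(1-\alpha+\alpha e^v)^{x+N-1}(1+\beta-\beta e^v)^Me^{-(N-1)v}.
$$
Near $v=0$ it equals $\exp\Lambda_x(v)$, where
$$
\Lambda_x(v)=\Lambda(v)+(\rho\xi_x-1)\kappa_\alpha(v)+v. \tag{4.2}
$$
Cauchy's formula for the coefficient (1.5), taken on the circle $|z|=e^{-1/\lambda}$, reads
$$
\rho J(x)=\frac1{2\pi}\int_{-\pi\lambda}^{\pi\lambda}\Phi_x\Big(-\frac{1+i\tau}\lambda\Big)\,d\tau. \tag{4.3}
$$
If $\xi_x\to\xi$ and $\tau$ is fixed, then (4.1), (4.2) and $\alpha\rho=\lambda$ show that the integrand converges to the integrand in (1.2). It remains to dominate it.

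For every real $a$, whatever its sign, the inequality $1+u\le e^u$ gives
$$
|1-a+ae^{i\theta}|^2=1-2a(1-a)(1-\cos\theta)\le e^{-2a(1-a)(1-\cos\theta)}. \tag{4.4}
$$
Let $v$ be real and small, let $a\in\{\alpha,-\beta\}$, and put $b=\kappa_a'(v)$. Then
$$
1-a+ae^{v+i\theta}=e^{\kappa_a(v)}(1-b+be^{i\theta}),\qquad b(1-b)=\kappa_a''(v).
$$
The exponents $x+N-1$ and $M$ are nonnegative, so we may apply (4.4), with $b$ in place of $a$, to each factor of $\Phi_x$. This gives, for all real $\theta$,
$$
|\Phi_x(v+i\theta)|\le\exp\big(\Lambda_x(v)-\Lambda_x''(v)(1-\cos\theta)\big). \tag{4.5}
$$

Now take $v=-1/\lambda$. Then $\rho\kappa_\alpha(v)\to-1$ and $0<\kappa_\alpha''(v)\le\frac14$. Hence (4.1) and (4.2) give, for large $N$ and uniformly in $\xi_x\ge s_0$,
$$
\Lambda_x(v)\le C-\tfrac12\xi_x,\qquad \Lambda_x''(v)\ge2\lambda^2-C\lambda\ge\lambda^2.
$$
Since $1-\cos\theta\ge\theta^2/5$ for $|\theta|\le\pi$, it follows from (4.5) that
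$$
\Big|\Phi_x\Big(-\frac{1+i\tau}\lambda\Big)\Big|\le e^{C-\xi_x/2-\tau^2/5},\qquad |\tau|\le\pi\lambda.
$$
Integrating this bound in (4.3) proves (ii), and dominated convergence proves (i). This completes the proof of Lemma 3.1, and with it the proof of Theorem 1.1. ∎

## References

[BDJ] J. Baik, P. Deift, K. Johansson, *On the distribution of the length of the longest increasing subsequence of random permutations*, J. Amer. Math. Soc. **12** (1999), 1119–1178.

[BFPS] A. Borodin, P. L. Ferrari, M. Prähofer, T. Sasamoto, *Fluctuation properties of the TASEP with periodic initial configuration*, J. Stat. Phys. **129** (2007), 1055–1080.

[BO] A. Borodin, A. Okounkov, *A Fredholm determinant formula for Toeplitz determinants*, Integral Equations Operator Theory **37** (2000), 386–396.

[DW] A. B. Dieker, J. Warren, *Determinantal transition kernels for some interacting particles on the line*, Ann. Inst. Henri Poincaré Probab. Stat. **44** (2008), 1162–1172.

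[Jo1] K. Johansson, *Shape fluctuations and random matrices*, Commun. Math. Phys. **209** (2000), 437–476.

[Jo2] K. Johansson, *Discrete polynuclear growth and determinantal processes*, Commun. Math. Phys. **242** (2003), 277–329.

[Jo3] K. Johansson, *A multi-dimensional Markov chain and the Meixner ensemble*, Ark. Mat. **48** (2010), 79–95.

[JR] K. Johansson, M. Rahman, *On inhomogeneous polynuclear growth*, arXiv:2010.07357.

[MQR] K. Matetski, J. Quastel, D. Remenik, *The KPZ fixed point*, Acta Math. **227** (2021), 115–203.

[MR] K. Matetski, D. Remenik, *TASEP and generalizations: method for exact solution*, arXiv:2107.07984.

[NQR] M. Nica, J. Quastel, D. Remenik, *Solution of the Kolmogorov equation for TASEP*, Ann. Probab. **48** (2020), 2344–2358.

[Ok] A. Okounkov, *Infinite wedge and random partitions*, Selecta Math. **7** (2001), 57–81.

[RS] E. Randles, L. Saloff-Coste, *On the convolution powers of complex functions on $\mathbb Z$*, J. Fourier Anal. Appl. **21** (2015), 754–798.

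[Sc] G. M. Schütz, *Exact solution of the master equation for the asymmetric exclusion process*, J. Stat. Phys. **88** (1997), 427–445.

[Se] T. Seppäläinen, *Lecture notes on the corner growth model*, University of Wisconsin–Madison, 2009.

[TW] C. A. Tracy, H. Widom, *Level-spacing distributions and the Airy kernel*, Commun. Math. Phys. **159** (1994), 151–174.

[Wa] J. Warren, *Dyson's Brownian motions, intertwining and interlacing*, Electron. J. Probab. **12** (2007), 573–590.
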